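\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bps}{\beta_{ps}}
\newcommand{\sm}{\tilde s_-}
\newcommand{\spl}{\tilde s_+}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The positive spectrum of the double-phase operator]{The positive Bobkov--Tanaka spectrum of the double-phase operator and the end point of its threshold curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
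We describe the pairs $(\alpha,\beta)$ for which the Dirichlet problem for $-\Delta_p^au-\Delta_qu=\alpha au^{p-1}+\beta u^{q-1}$ has a positive solution, on any bounded domain, for all $1<q<p$, and for a class of measurable weights containing the bounded Muckenhoupt ones. This settles the borderline case left open by Gambera and Guarnotta. Their linear independence condition is shown to be automatic on Lipschitz domains. We also find exactly the exponents for which the threshold curve always ends at the $q$-Rayleigh quotient of the first eigenfunction of $\Delta_p^a$. For $p\le N$ this range is sharp even when $a\equiv1$, which answers a question of Bobkov and Tanaka in the negative.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\ge2$, be an arbitrary bounded domain and let $1<q<p<\infty$. We study the set $\Sigma$ of the pairs $(\alpha,\beta)\in\R^2$ for which
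\begin{equation}\label{prob}\tag{GEV; $\alpha,\beta$}
\left\{
\begin{alignedat}{2}
-\Delta_p^au-\Delta_qu&=\alpha a(x)|u|^{p-2}u+\beta|u|^{q-2}u&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega
\end{alignedat}\right.
\end{equation}
has a positive solution, where $\Delta_p^au:=\operatorname{div}(a|\nabla u|^{p-2}\nabla u)$. Throughout, we assume that $0\le a\in L^\infty(\Omega)$, that $a^{-1/(p-1)}\in L^1_\loc(\Omega)$, and that for some $\kappa>1$
\begin{equation}\label{H}
\Big(\int_\Omega a|v|^{\kappa p}\Big)^{1/\kappa}\le C\int_\Omega a\,(|\nabla v|^p+|v|^p)\quad\text{for all }v\in C_c^\infty(\Omega).
\end{equation}
These conditions hold whenever $a$ is bounded and is the restriction of a Muckenhoupt $A_p$ weight on $\R^N$; see \cite[Chapter 15]{HKM}. In particular, $a$ may be discontinuous and may vanish inside $\Omega$.

The operator in \eqref{prob} goes back to Zhikov \cite{Z}. For $a\equiv1$ and smooth domains, $\Sigma$ was investigated by Bobkov and Tanaka \cite{BT,BT2,BTP,BT3}. Gambera and Guarnotta \cite{GG} carried the theory over to the double-phase operator, assuming that $\partial\Omega\in C^{1,\tau}$, $p<\min\{N,q^*\}$, and $a$ is a Lipschitz $A_p$ weight (we read this in the sense of \cite{HKM}) which is positive in $\Omega$.

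Let $(\lambda_p,\phi_p)$ and $(\lambda_q,\phi_q)$ be the first eigenpairs of $\Delta_p^a$ and $\Delta_q$ (see Section 2). As in \cite{GG}, consider the condition
\begin{equation}\label{LI}\tag{LI}
\phi_p\text{ and }\phi_q\text{ are linearly independent}
\end{equation}
and the numbers
\[
\sm:=\frac{\int_\Omega|\nabla\phi_p|^q}{\int_\Omega\phi_p^q}\ge\lambda_q,\qquad
\spl:=\frac{\int_\Omega a|\nabla\phi_q|^p}{\int_\Omega a\phi_q^p}\ge\lambda_p.
\]
Each of them is set equal to $+\infty$ if the eigenfunction involved is not in the energy space of \eqref{prob}. Under \eqref{LI} both inequalities are strict. We also put
\[
\Sigma_\alpha:=\{\beta:(\alpha,\beta)\in\Sigma\},\qquad \bps(\alpha):=\sup\Sigma_\alpha\quad(\alpha\ge\lambda_p).
\]

In \cite{GG} the set $\Sigma$ is determined in three open quadrants with vertex $(\lambda_p,\lambda_q)$, and a threshold curve separating existence from non-existence is constructed in the fourth. Three questions have remained open.

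The first is whether positive solutions exist on $[\spl,+\infty)\times\{\lambda_q\}$ when $\inf_\Omega a=0$ \cite[Remarks 3.10--3.11]{GG}. The argument of \cite{BT} needs regularity up to the boundary, which is not available in this case.

The second concerns \eqref{LI}. It was proved in \cite{BT2} for $a\equiv1$, and by Biswas, Gambera, and Guarnotta \cite{BGG} for Lipschitz weights that are positive in $\Omega$, as well as for $C^1$ weights on symmetric convex domains. The authors of \cite{BGG} ask whether it can fail for some Lipschitz $A_p$ weight on a $C^2$ domain.

The third concerns the end point of the curve, and is open even for $a\equiv1$. Let
\[
I(q):=\{p>1:\ (q-1)s^p+qs^{p-1}-(p-q)s+q-p+1\ge0\ \text{ for all }s\ge0\}.
\]
For $a\equiv1$ and smooth $\Omega$, one has $\bps(\lambda_p)=\sm$ if $p\in I(q)$, or if $p\le q+1$ and $\Omega$ is a ball \cite{BTP}. On the other hand, $\bps(\lambda_p)>\sm$ if $p>2q$ and $\partial\Omega$ is connected \cite{BT3}. Note that $I(q)\subseteq(1,q+1]$ and $q+1<2q$. Bobkov and Tanaka ask in \cite[Section 1.3]{BT3} whether equality holds for all $p\le2q$ and all domains.

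We answer the three questions. First, \eqref{LI} holds on every Lipschitz domain, for every admissible weight (Theorem \ref{thmLI}). Next, on any bounded domain where \eqref{LI} holds, we prove (Theorem \ref{spectrum}):
\begin{itemize}
\item $\Sigma_\alpha=(\lambda_q,+\infty)$ if $\alpha<\lambda_p$;
\item $\Sigma_\alpha=(-\infty,\bps(\alpha)]$, with $\lambda_q<\bps(\alpha)<+\infty$, if $\lambda_p<\alpha<\spl$;
\item $\Sigma_\alpha=(-\infty,\lambda_q)$ if $\alpha\ge\spl$;
\item either $\Sigma_{\lambda_p}=(\lambda_q,\sm)$, or $\Sigma_{\lambda_p}=(\lambda_q,\bps(\lambda_p)]$ with $\sm\le\bps(\lambda_p)<+\infty$.
\end{itemize}
Finally, the first alternative for $\Sigma_{\lambda_p}$ holds for all such domains and weights \emph{if and only if} $p\in I(q)$. More precisely:
\begin{itemize}
\item if $p\in I(q)$, then $\Sigma_{\lambda_p}=(\lambda_q,\sm)$ (Theorem \ref{inI});
\item if $p\notin I(q)$, then $\bps(\lambda_p)>\sm$ for some annulus and some Lipschitz weight bounded away from zero (Theorem \ref{annulus});
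\item if $p\notin I(q)$ and $p\le N$, then $\bps(\lambda_p)>\sm$ for $a\equiv1$ and some smooth domain (Theorem \ref{holes}).
\end{itemize}
Thus the question of \cite{BT3} has a negative answer in every dimension $N\ge2$; see Remark \ref{final}, where we also list what is not decided here.

Our substitute for boundary regularity is a truncated form of the Picone inequalities of \cite{AH,I}, in which the truncation error is absorbed by the Picone remainder (Lemma \ref{trunc}). The counterexamples come from a radial construction. For $a\equiv1$ this is combined with the ``strange term'' of Cioranescu and Murat \cite{CM}.

\section{Preliminaries}

Integrals are taken over $\Omega$ with respect to the Lebesgue measure, unless otherwise stated, and $C$ denotes a positive constant that may change from line to line. For $r\in\{p,q\}$ we set $a_p:=a$, $a_q:=1$, and $\nu_r(E):=\int_Ea_r$. Let $W_r$ be the completion of $C_c^\infty(\Omega)$ under
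\[
\|v\|_{W_r}^r:=\int a_r(|\nabla v|^r+|v|^r),
\]
and let $X$ be its completion under $\|\cdot\|_{W_p}+\|\cdot\|_{W_q}$. Thus $X$ is the Musielak--Sobolev--Orlicz space $W_0^{1,\theta}(\Omega)$ of \cite{GG}. Solutions of \eqref{prob} are the critical points in $X$ of $\frac1pH_\alpha+\frac1qG_\beta$, where
\[
H_\alpha(v):=\int a(|\nabla v|^p-\alpha|v|^p),\qquad G_\beta(v):=\int(|\nabla v|^q-\beta|v|^q).
\]
A function is called positive if its essential infimum on each compact subset of $\Omega$ is positive.

Since $L^p(a)\subseteq L^1_\loc(\Omega)$, the spaces $W_r$ and $X$ are reflexive spaces of $W^{1,1}_\loc$ functions. They contain the compactly supported Lipschitz functions. By approximation and reflexivity, they are stable under $(u,v)\mapsto f(u,v)$ if $f$ is Lipschitz, piecewise $C^1$, and $f(0,0)=0$. All our test functions arise in this way. By \eqref{H} and the inequalities of Sobolev and H\"older, there is $\sigma>0$ such that
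\begin{equation}\label{small}
\int a_r|v|^r\le C\,\nu_r(\{v\ne0\})^\sigma\,\|v\|_{W_r}^r\quad\text{for all }v\in W_r.
\end{equation}
Bounded sequences in $W_r$ have a.e.\ convergent subsequences and are bounded in $L^{s}(a_r)$ for some $s>r$. Hence $W_r\hookrightarrow L^r(a_r)$ compactly. It follows that $\|\nabla v\|_{L^p(a)}+\|\nabla v\|_q$ is an equivalent norm on $X$, and that
\[
\lambda_r:=\inf_{v\in W_r\setminus\{0\}}\frac{\int a_r|\nabla v|^r}{\int a_r|v|^r}\ge0
\]
is attained at some $\phi_r\ge0$.

\begin{prop}\label{reg}
Every non-negative, non-trivial solution of \eqref{prob} is bounded and positive. The same is true of $\phi_p$ and $\phi_q$.
\end{prop}

\begin{proof}
We use De Giorgi's method: if $y_{n+1}\le CK^ny_n^{1+\sigma}$ and $y_0$ is small, then $y_n\to0$. Let $u$ solve \eqref{prob} and put $r=q$. For $u=\phi_r$, one only has to delete the terms with the other exponent.

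Let $M\ge1$, $w_n:=(u-M(2-2^{-n}))_+$, and $y_n:=\int(aw_n^p+w_n^q)$. On $\{w_{n+1}>0\}$ we have $1\le u\le2^{n+3}w_n$. Therefore $\nu_p(\{w_{n+1}>0\})$ and $\nu_q(\{w_{n+1}>0\})$ are at most $C2^{np}y_n$. Testing with $w_{n+1}$ gives the same bound for $\|w_{n+1}\|_{W_p}^p+\|w_{n+1}\|_{W_q}^q$. By \eqref{small}, $y_{n+1}\le CK^ny_n^{1+\sigma}$. Since $y_0\to0$ as $M\to\infty$, $u$ is bounded.

Now let $0<k\le1$ and let $0\le\psi\le1$ be a cut-off function. Testing with $\psi^p(k-u)_+$ and using Young's inequality, we get
\begin{equation}\label{cacc}
\int a_r\psi^p|\nabla(k-u)_+|^r\le Ck^r(1+\|\nabla\psi\|_\infty)^p\,\nu_r(\{u<k,\ \psi>0\}).
\end{equation}
So the gradients of $(k-u)_+/k$ are bounded in $L^r_\loc(a_r)$ as $k\to0$. The limit of these functions is the indicator of $\{u=0\}$, which thus belongs to $W^{1,1}_\loc(\Omega)$. As $\Omega$ is connected, $u>0$ a.e.

Fix a ball $B_{2R}\Subset\Omega$. Put $R_n:=R(1+2^{-n})$, $k_n:=k(1+2^{-n})/2$, and $y_n:=\nu_r(\{u<k_n\}\cap B_{R_n})$. Apply \eqref{small} to $\psi_n^p(k_n-u)_+$, with $\psi_n$ a cut-off between $B_{R_{n+1}}$ and $B_{R_n}$. By \eqref{cacc}, $y_{n+1}\le CK^ny_n^{1+\sigma}$ with constants independent of $k$. Since $y_0\to0$ as $k\to0$, we obtain $u\ge k/2$ in $B_R$ for small $k$.
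\end{proof}

For vectors or real numbers we write
\[
\Phi_r(\xi):=|\xi|^{r-2}\xi,\qquad D_r(\xi,\zeta):=|\xi|^r-r\,\Phi_r(\zeta)\cdot\xi+(r-1)|\zeta|^r.
\]
By Taylor's formula,
\begin{equation}\label{D}
C^{-1}(|\zeta|+|\xi|)^{r-2}|\xi|^2\le D_r(\zeta+\xi,\zeta)\le C(|\zeta|+|\xi|)^{r-2}|\xi|^2.
\end{equation}
Picone's identity \cite{AH} reads, for $v\ge0$ and $w>0$,
\begin{equation}\label{picone}
\Phi_r(\nabla w)\cdot\nabla\frac{v^r}{w^{r-1}}=|\nabla v|^r-D_r\Big(\nabla v,\frac vw\nabla w\Big).
\end{equation}
Suppose that $w\in W_r$ is a positive eigenfunction with eigenvalue $\lambda$. Then
\begin{equation}\label{ground}
\int a_r(|\nabla v|^r-\lambda v^r)\ge\int a_rD_r\Big(\nabla v,\frac vw\nabla w\Big)\quad\text{for all }0\le v\in W_r.
\end{equation}
Indeed, equality holds by \eqref{picone} for compactly supported Lipschitz $v$, and Fatou's lemma gives the rest. Consequently $\lambda=\lambda_r$, and $\lambda_r$ is simple.

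The next lemma is our main tool. Its test function is $\phi^p/v^{p-1}$ where $v\ge\phi$, continued linearly where $v<\phi$.

\begin{lemma}\label{trunc}
Let $r\in\{p,q\}$. There exists $\delta>0$ with the following property. Let $\phi$ be a positive multiple of $\phi_r$, and let $v\in W_r$ be positive with $|\{v<2\phi\}|<\delta$. Set
\begin{equation}\label{eta}
t:=\min\{1,\phi/v\},\qquad\eta:=p\,t^{p-1}\phi-(p-1)t^pv\ge0.
\end{equation}
Then
\[
\int a_r\Phi_r(\nabla v)\cdot\nabla\eta\le\lambda_r\int a_rv^{r-1}\eta.
\]
\end{lemma}

\begin{proof}
Put $\zeta:=(p-r+1)t^{p-r}\phi-(p-r)t^{p-r+1}v$. Both $\eta$ and $\zeta$ are Lipschitz functions of $(v,\phi)$, and
\begin{equation}\label{gradeta}
\nabla\eta=p\,t^{p-1}\nabla\phi-(p-1)t^p\nabla v,\qquad
\nabla\zeta=(p-r+1)t^{p-r}\nabla\phi-(p-r)t^{p-r+1}\nabla v.
\end{equation}
Expanding both sides, one checks that
\[
\Phi_r(\nabla v)\cdot\nabla\eta-\Phi_r(\nabla\phi)\cdot\nabla\zeta
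=-t^{p-r}\Big[\frac prD_r(\nabla\phi,t\nabla v)+\frac{p-r}rD_r(t\nabla v,\nabla\phi)\Big].
\]
Moreover, $\phi^{r-1}\zeta-v^{r-1}\eta$ vanishes on $\{v\ge\phi\}$ and is at most $p\phi^r$ on $\{v<\phi\}$. Let $\mathcal G:=\int a_rt^{p-r}D_r(\nabla\phi,t\nabla v)$. Subtracting the equation of $\phi$ tested with $\zeta$, we find
\[
\int a_r\big(\Phi_r(\nabla v)\cdot\nabla\eta-\lambda_rv^{r-1}\eta\big)\le-\mathcal G+p\lambda_r\int_{\{v<\phi\}}a_r\phi^r.
\]
It therefore suffices to prove the following.

\underline{Claim}: if $\delta$ is small, then $\int_{\{v<\phi\}}a_r\phi^r\le C\delta^\sigma\mathcal G$, with $C$ independent of $v$ and $\delta$.

Let $h:=\min\{1,(2-v/\phi)_+\}$ and $\psi:=h^2\phi\in W_r$. Testing the equation of $\phi$ with $h^{2r}\phi=\psi^r/\phi^{r-1}$ gives
\[
\int a_r(|\nabla\psi|^r-\lambda_r\psi^r)=\int a_rD_r(\nabla\psi,h^2\nabla\phi).
\]
The last integrand vanishes a.e.\ outside $\{\phi<v<2\phi\}$. On this set $\frac12<t<1$ and $\nabla\psi-h^2\nabla\phi=-2he/t$, where $e:=t\nabla v-\nabla\phi$. By \eqref{D},
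\[
D_r(\nabla\psi,h^2\nabla\phi)\le C(h^2|\nabla\phi|+h|e|)^{r-2}h^2|e|^2\le C(|\nabla\phi|+|e|)^{r-2}|e|^2\le CD_r(\nabla\phi,t\nabla v).
\]
For $r<2$, the middle step uses $h^2|\nabla\phi|+h|e|\ge h^2(|\nabla\phi|+|e|)$ and $h^{2r-2}\le1$. Now \eqref{small} yields
\[
\int a_r\psi^r\le C\delta^\sigma\Big(\mathcal G+\int a_r\psi^r\Big).
\]
Since $\psi=\phi$ on $\{v<\phi\}$, the claim follows.
\end{proof}

In proofs by compactness we pass to subsequences without relabeling them.

\section{Existence and non-existence results}

We begin with \eqref{LI}. The rescaling at a maximum point is borrowed from \cite{BT2,BGG}. Instead of passing to a limit equation, we use it to estimate the mass of $a$ on small balls.

\begin{thm}\label{thmLI}
If $\phi_q$ has a local maximum point in $\Omega$, then \eqref{LI} holds. This is the case whenever $\partial\Omega$ is Lipschitz.
\end{thm}

\begin{proof}
Let $x_0$ be such a point. For small $\rho$, the functions
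\[
v_\rho(y):=\rho^{-\frac q{q-1}}\big(\phi_q(x_0)-\phi_q(x_0+\rho y)\big)
\]
are non-negative on $B_8$, vanish at the origin, and have uniformly bounded $q$-Laplacian. By Harnack's inequality \cite{S} they are uniformly bounded on $B_2$. By the interior gradient estimate \cite{T}, their gradients are uniformly bounded on $B_1$. Thus $|\nabla\phi_q|\le C\rho^{1/(q-1)}$ on $B_\rho(x_0)$.

Suppose that $\phi_p$ is a multiple of $\phi_q$. Then $\lambda_p>0$, because $\phi_q$ is not constant. Testing the equation of $\phi_p$ with a cut-off between $B_{\rho/2}(x_0)$ and $B_\rho(x_0)$, we get
\[
\nu_p(B_{\rho/2}(x_0))\le C\rho^{\frac{p-q}{q-1}}\,\nu_p(B_\rho(x_0)).
\]
By iteration, $\nu_p(B_\rho(x_0))$ tends to zero faster than any power of $\rho$. This contradicts H\"older's inequality
\[
|B_\rho|^p\le\nu_p(B_\rho(x_0))\Big(\int_{B_\rho(x_0)}a^{-\frac1{p-1}}\Big)^{p-1}.
\]
On a Lipschitz domain, $\phi_q$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$, so it attains its maximum in $\Omega$.
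\end{proof}

The next two propositions adapt the fibering and truncation arguments of \cite{BT,BT2,GG}. Let $\mathcal U$ be the set of the pairs $(\alpha,\beta)$ such that no $v\in X\setminus\{0\}$ satisfies both $H_\alpha(v)\le0$ and $G_\beta(v)\le0$. By the simplicity of $\lambda_p$ and $\lambda_q$,
\begin{equation}\label{U}
\mathcal U\supseteq\{\alpha<\lambda_p\}\cup\{\beta<\lambda_q\}\cup\{\alpha=\lambda_p,\ \beta<\sm\}\cup\{\alpha<\spl,\ \beta=\lambda_q\}.
\end{equation}

\begin{prop}\label{exist}
The set $\mathcal U$ is open. If $(\alpha,\beta)\in\mathcal U$ and either $\alpha>\lambda_p$ or $\beta>\lambda_q$, then $(\alpha,\beta)\in\Sigma$.
\end{prop}

\begin{proof}
Let $(\alpha,\beta)\in\mathcal U$. There is no sequence in $X$ with
\[
\|v_n\|_{L^p(a)}+\|v_n\|_q=1,\qquad\limsup H_\alpha(v_n)\le0,\qquad\limsup G_\beta(v_n)\le0.
\]
Indeed, it would be bounded in $X$, and a weak limit would contradict the definition of $\mathcal U$. Hence $\mathcal U$ is open and, by normalization, the sets $\{H_\alpha\le C,\ G_\beta\le C\}$ are bounded in $X$.

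If $\alpha>\lambda_p$, then $\{H_\alpha\le-1\}$ is non-empty, and $G_\beta$ attains its minimum $m$ on this set at some $v\ge0$. We have $m>0$ because $(\alpha,\beta)\in\mathcal U$, so $H_\alpha(v)=-1$ by homogeneity. Thus $G_\beta'(v)+\ell H_\alpha'(v)=0$ for some $\ell\in\R$, and testing with $v$ gives $\ell=qm/p>0$. As $p\neq q$, a positive multiple of $v$ solves \eqref{prob}. It is positive by Proposition \ref{reg}. If $\beta>\lambda_q$, exchange the roles of $H_\alpha$ and $G_\beta$.
\end{proof}

\begin{prop}\label{subsuper}
Let $u$ be a positive solution of \eqref{prob}. If $\beta'>\lambda_q$ and $\alpha'au^{p-q}+\beta'\le\alpha au^{p-q}+\beta$ in $\Omega$, then $(\alpha',\beta')\in\Sigma$.
\end{prop}

\begin{proof}
Let $T(x,s):=\min\{s_+,u(x)\}$ and
\[
J(v):=\int\Big(\frac ap|\nabla v|^p+\frac1q|\nabla v|^q-\int_0^{v}\big(\alpha'aT^{p-1}+\beta'T^{q-1}\big)\,ds\Big).
\]
Since $T$ is bounded, $J$ has a minimizer $v\in X$. Choose $0\le\psi\in C_c^\infty(\Omega)$ with $G_{\beta'}(\psi)<0$. For small $\eps$ we have $\eps\psi\le u$ and $J(\eps\psi)<0$, so $v\ne0$. Testing with $v_-$ and $(v-u)_+$ gives $0\le v\le u$. Hence $v$ solves the problem with parameters $(\alpha',\beta')$, and it is positive by Proposition \ref{reg}.
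\end{proof}

We now solve the problem left open in \cite{GG}.

\begin{thm}\label{nonex}
Let $(\alpha,\beta)\in\Sigma$ with $\alpha\ge\spl$ and $\beta\ge\lambda_q$. Then $\alpha=\spl=\lambda_p$ and $\beta=\lambda_q$.
\end{thm}

\begin{proof}
Here $\phi:=\phi_q\in X$, since $\spl<+\infty$. Let $u$ be a positive solution and $v:=ku$, with $k$ so large that Lemma \ref{trunc} applies with $r=q$. Testing with the function $\eta\in X$ of \eqref{eta} gives
\[
\int a\big(\Phi_p(\nabla v)\cdot\nabla\eta-\alpha v^{p-1}\eta\big)=-k^{p-q}\int\big(\Phi_q(\nabla v)\cdot\nabla\eta-\beta v^{q-1}\eta\big)\ge0.
\]
By \eqref{gradeta}, $\Phi_p(\nabla v)\cdot\nabla\eta=|\nabla\phi|^p-D_p(\nabla\phi,t\nabla v)$. Dropping non-negative terms, we obtain
\[
\int_{\{ku\ge\phi\}}a\Big[D_p\Big(\nabla\phi,\frac\phi u\nabla u\Big)+\alpha\phi^p\Big]\le\int a|\nabla\phi|^p=\spl\int a\phi^p.
\]
Letting $k\to\infty$ shows that $\alpha=\spl$ and that $u$ is a multiple of $\phi$. Then $H_\alpha(u)=0$, so $G_\beta(u)=0$, that is, $\beta=\lambda_q$. The equation now reduces to $-\Delta_p^a\phi=\alpha a\phi^{p-1}$, and \eqref{ground} gives $\alpha=\lambda_p$.
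\end{proof}

The following result shows that compactness can be lost only over $\alpha=\lambda_p$, and only at levels $\beta\le\sm$. For $a\equiv1$ and smooth domains, compare \cite[Section 3]{BTP}.

\begin{prop}\label{compact}
Let $(\alpha_n,\beta_n)\in\Sigma$ satisfy $\lambda_p\le\alpha_n\to\alpha\in\R$ and $\beta_n\to\beta\in(\lambda_q,+\infty]$. Then either $\beta<+\infty$ and $(\alpha,\beta)\in\Sigma$, or $\alpha=\lambda_p$ and $\beta\le\sm$.
\end{prop}

\begin{proof}
Let $u_n$ be the corresponding solutions and $z_n:=\log\max\{u_n,1\}$. Given a compactly supported Lipschitz function $\psi\ge0$, test with $\xi:=\psi^p/\max\{u_n^{p-1},u_n^{q-1}\}$. By \eqref{picone} and Young's inequality, on $\{u_n\ge1\}$ we have
\[
\Phi_p(\nabla u_n)\cdot\nabla\xi=|\nabla\psi|^p-D_p(\nabla\psi,\psi\nabla z_n),\qquad
\Phi_q(\nabla u_n)\cdot\nabla\xi\le Cu_n^{q-p}\psi^{p-q}|\nabla\psi|^q,
\]
while on $\{u_n<1\}$ we have
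\[
\Phi_p(\nabla u_n)\cdot\nabla\xi\le Cu_n^{p-q}|\nabla\psi|^p,\qquad
\Phi_q(\nabla u_n)\cdot\nabla\xi\le|\nabla\psi^{p/q}|^q.
\]
Therefore
\begin{multline}\label{key}
\int_{\{u_n\ge1\}}a\big[D_p(\nabla\psi,\psi\nabla z_n)+\alpha_n\psi^p-|\nabla\psi|^p\big]+\beta_n\int\psi^p\min\{1,u_n^{q-p}\}\\
\le\int_{\{u_n<1\}}|\nabla\psi^{p/q}|^q+C_\psi\int\min\{u_n^{p-q},u_n^{q-p}\}.
\end{multline}
The right-hand side is bounded. Taking $\psi=1$ on a given compact set, we see that $\{\nabla z_n\}$ is bounded in $L^p_\loc(a)$. Let $c_n\ge0$ be the mean of $z_n$ on a fixed ball $B\Subset\Omega$. By the theorems of Poincar\'e and Rellich, $z_n-c_n\to z$ a.e.\ and $\nabla z_n\rightharpoonup\nabla z$ in $L^p_\loc(a)$, for some $z\in W^{1,1}_\loc(\Omega)$.

\underline{Case 1}: $\{c_n\}$ is bounded. Then $\sup_nu_n<+\infty$ a.e., so \eqref{key} and Fatou's lemma give $\beta<+\infty$. Testing with $w_n:=(u_n-k)_+$ yields
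\[
\|w_n\|_{W_p}^p+\|w_n\|_{W_q}^q\le C\int(aw_n^p+w_n^q)+C_k,
\]
with $C$ independent of $k$ and $n$. For large $k$, the sets $\{u_n>k\}$ have uniformly small measure, and the integral can be absorbed by \eqref{small}. Hence $\{u_n\}$ is bounded in $L^p(a)\cap L^q(\Omega)$, and then in $X$ by the equation. Let $u$ be a weak limit. Testing with $u_n-u$ and using the monotonicity of $\Phi_p$ and $\Phi_q$, we get $u_n\to u$ in $X$. So $u\ge0$ solves \eqref{prob}.

If $u=0$, then $u_n\to0$ a.e., and \eqref{key} gives $\beta\int\psi^p\le\int|\nabla\psi^{p/q}|^q$. Choose $\psi=(\chi^{q/p}-\eps)_+$ with $0\le\chi\in C_c^\infty(\Omega)$ and let $\eps\to0$. We get $G_\beta(\chi)\ge0$ for all such $\chi$, against $\beta>\lambda_q$. Thus $(\alpha,\beta)\in\Sigma$.

\underline{Case 2}: $c_n\to+\infty$. Then $u_n\to+\infty$ and $e^{-c_n}u_n\to e^z$ a.e., and \eqref{key} gives
\[
0\le\limsup_{n\to\infty}\int_{\{u_n\ge1\}}aD_p(\nabla\psi,\psi\nabla z_n)\le H_\alpha(\psi).
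\]
Hence $\alpha=\lambda_p$. We may now assume that $\sm<+\infty$, that is, $\phi:=\phi_p\in X$.

Apply the last inequality to functions $\psi_j\to\phi$ in $W_p$, for which $H_\alpha(\psi_j)\to0$. There are indices $n_j\to\infty$ along which the corresponding integrals tend to zero. By \eqref{D}, along a further subsequence, $\nabla z_n\to\nabla\phi/\phi$ a.e. It follows that $z-\log\phi$ is constant. So there are numbers $T_n>0$ such that $v_n:=u_n/T_n$ satisfies
\[
v_n\to3\phi\quad\text{and}\quad\nabla v_n\to3\nabla\phi\quad\text{a.e.\ in }\Omega.
\]
For large $n$, Lemma \ref{trunc} applies to $v_n$ with $r=p$. Test the equation of $u_n$ with the corresponding $\eta_n$. Since $\alpha_n\ge\lambda_p$, the terms of degree $p-1$ give a non-positive contribution, so that
\[
\beta_n\int v_n^{q-1}\eta_n\le\int\Phi_q(\nabla v_n)\cdot\nabla\eta_n
=\int t_n^{p-q}\big[p\,\Phi_q(t_n\nabla v_n)\cdot\nabla\phi-(p-1)|t_n\nabla v_n|^q\big].
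\]
The integrand on the left is non-negative and tends a.e.\ to $3^{q-p}\phi^q$. The one on the right is at most $C|\nabla\phi|^q$ and tends a.e.\ to $3^{q-p}|\nabla\phi|^q$. Fatou's lemma, applied to both sides, gives $\beta\le\sm$.
\end{proof}

\begin{thm}\label{spectrum}
Suppose that $\spl>\lambda_p$, which is the case under \eqref{LI}. Then:
\begin{itemize}
\item[(i)] $\Sigma_\alpha=(\lambda_q,+\infty)$ for $\alpha<\lambda_p$;
\item[(ii)] $\Sigma_\alpha=(-\infty,\bps(\alpha)]$ and $\lambda_q<\bps(\alpha)<+\infty$ for $\lambda_p<\alpha<\spl$;
\item[(iii)] $\Sigma_\alpha=(-\infty,\lambda_q)$ for $\alpha\ge\spl$;
\item[(iv)] either $\Sigma_{\lambda_p}=(\lambda_q,\sm)$, or $\Sigma_{\lambda_p}=(\lambda_q,\bps(\lambda_p)]$ with $\sm\le\bps(\lambda_p)<+\infty$;
\item[(v)] $\bps:[\lambda_p,+\infty)\to[\lambda_q,+\infty]$ is non-increasing and continuous.
\end{itemize}
If instead $\spl=\lambda_p$, then $\Sigma=\{(\alpha-\lambda_p)(\beta-\lambda_q)<0\}\cup\{(\lambda_p,\lambda_q)\}$.
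\end{thm}

\begin{proof}
Every solution satisfies $H_\alpha(u)+G_\beta(u)=0$. For $\alpha\le\lambda_p$ and $\beta\le\lambda_q$ both terms are non-negative. So a positive solution exists in this quadrant exactly when $(\alpha,\beta)=(\lambda_p,\lambda_q)$ and $X$ contains a common first eigenfunction, that is, $\spl=\lambda_p$. Together with \eqref{U}, Proposition \ref{exist}, and Theorem \ref{nonex}, this proves (i), (iii), and the last assertion.

Let $\lambda_p<\alpha<\spl$. By \eqref{U} and Proposition \ref{exist}, $\Sigma_\alpha\supseteq(-\infty,\lambda_q+\eps)$ for some $\eps>0$. By Proposition \ref{subsuper}, $\Sigma_\alpha$ is an interval. By Proposition \ref{compact}, its supremum is finite and attained. This is (ii).

In the same way, $\Sigma_{\lambda_p}$ is an interval contained in $(\lambda_q,+\infty)$ and containing $(\lambda_q,\sm)$. If $\bps(\lambda_p)>\sm$, Proposition \ref{compact} shows that $\bps(\lambda_p)$ is finite and attained. This gives (iv).

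Monotonicity of $\bps$ follows from Proposition \ref{subsuper}. Let $(\alpha,\beta)\in\Sigma$ and $\lambda_q<\beta'<\beta$. Since solutions are bounded, the same proposition gives $(\alpha+\eps,\beta')\in\Sigma$ for small $\eps>0$. Hence $\bps$ is right-continuous. Finally, if $\alpha_n\uparrow\alpha>\lambda_p$ and $\bps(\alpha_n)\to\beta>\lambda_q$, then $(\alpha,\beta)\in\Sigma$ by Proposition \ref{compact}. Hence $\bps$ is left-continuous.
\end{proof}

\begin{rmk}
By (iv) and (v), the threshold curve reaches the line $\alpha=\lambda_p$ if and only if $\sm<+\infty$. The introduction of \cite{GG} states that it always does, but the restriction is needed. Take $N=4$, $p=3$, $q=2$, $\Omega=B_1$, and $a=1-|x|$. Then $\phi_p$ is radial and $a|\nabla\phi_p|^2$ has a positive limit at $\partial\Omega$. So $\nabla\phi_p\notin L^2(\Omega)$, and the curve has a vertical asymptote.
\end{rmk}

\section{The end point of the threshold curve}

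We recall the inequality of \cite[Theorem 1.8]{BTP}: if $p\in I(q)$ and $w,v>0$, then pointwise
\begin{equation}\label{BTP}
\Phi_p(\nabla w)\cdot\nabla\frac{v^q}{w^{q-1}}\le\Phi_p(\nabla v)\cdot\nabla\big(v^{q-p+1}w^{p-q}\big).
\end{equation}
The next proof follows \cite{BTP}, with the regularization used in \cite[Section 7]{BT4}. It also excludes the value $\beta=\sm$, which was left undecided in \cite{BTP}.

\begin{thm}\label{inI}
If $p\in I(q)$ and $\spl>\lambda_p$, then $\Sigma_{\lambda_p}=(\lambda_q,\sm)$.
\end{thm}

\begin{proof}
Suppose that $u$ is a positive solution for $\alpha=\lambda_p$ and some $\beta\ge\sm$. Then $\phi:=\phi_p\in X$. Put $w:=u+\delta$ with $\delta>0$, and test the equation of $\phi$ with $\zeta_\eps:=\phi(\phi+\eps)^{q-p}w^{p-q}$. Since $p\le q+1$ and $\phi,u$ are bounded, we have $\Phi_p(\nabla\phi)\cdot\nabla\zeta_\eps\ge-C_\delta|\nabla\phi|^{p-1}|\nabla u|$. Letting $\eps\to0$, Fatou's lemma gives
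\[
\int a\,\Phi_p(\nabla\phi)\cdot\nabla\big(\phi^{q-p+1}w^{p-q}\big)\le\lambda_p\int a\phi^qw^{p-q}.
\]
Now test the equation of $u$ with $\phi^q/w^{q-1}$. By \eqref{BTP} and \eqref{picone},
\[
\int(\lambda_pau^{p-q}+\beta)\Big(\frac uw\Big)^{q-1}\phi^q+\int D_q\Big(\nabla\phi,\frac\phi w\nabla u\Big)\le\lambda_p\int a\phi^qw^{p-q}+\int|\nabla\phi|^q.
\]
As $\delta\to0$, we get $\int D_q(\nabla\phi,\phi\nabla u/u)\le(\sm-\beta)\int\phi^q\le0$. So $u$ is a multiple of $\phi$, and the equation shows that $\phi$ is a positive eigenfunction of $\Delta_q$. By \eqref{ground} it is a multiple of $\phi_q$, against $\spl>\lambda_p$.
\end{proof}

We turn to the converse. From now on $r:=|x|$ and $\cD f:=r^{1-N}(r^{N-1}f)'$. For $\tau>0$ and $U,Y\in\R$, define
\begin{align}
F(U,Y)&:=(q-1)|U|^p-q\,\Phi_p(U)Y+(p-q)\Phi_p(Y)U+(q-p+1)|Y|^p,\notag\\
Z&:=\tau\big(\Phi_p(U)-\Phi_p(Y)\big)+\Phi_q(U),\qquad S:=D_q(Y,U)+\tau F(U,Y).\label{ZS}
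\end{align}
Note that $Z$ is an increasing bijection of $\R$ as a function of $U$. Hence $U$ is a continuous function of $(Z,Y,\tau)$.

\begin{lemma}\label{radial}
Let $\Omega$ be a ball or an annulus centered at the origin, and let $a$ be radial, Lipschitz, and positive on $\overline\Omega$. Let $\phi,w\in C^1(\overline\Omega)$ be radial, positive in $\Omega$, zero on $\partial\Omega$, and proportional near $\partial\Omega$. Set $U:=w'/w$, $Y:=\phi'/\phi$, and $\tau:=aw^{p-q}$. Suppose that $Z$ and $a\Phi_p(Y)$ are of class $C^1$ for $r>0$, that $m:=-\Delta_p^a\phi/\phi^{p-1}$ is continuous in $\Omega$, and that
\begin{equation}\label{ric}
\cD Z=-1-qYZ+|Y|^q-S.
\end{equation}
Then
\[
-\Delta_p^aw-\Delta_qw=mw^{p-1}+w^{q-1}\quad\text{in }\Omega,\qquad\int(|\nabla\phi|^q-\phi^q)=\int S\phi^q.
\]
\end{lemma}

\begin{proof}
We have $a\Phi_p(w')+\Phi_q(w')=w^{q-1}Z+w^{p-1}a\Phi_p(Y)$ and $\cD(a\Phi_p(Y))=-m-(p-1)a|Y|^p$. Therefore
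\[
\Delta_p^aw+\Delta_qw+mw^{p-1}=w^{q-1}\big[\cD Z+(q-1)UZ+(p-1)\tau\Phi_p(Y)(U-Y)\big].
\]
Expanding with \eqref{ZS}, we find
\[
(q-1)UZ+(p-1)\tau\Phi_p(Y)(U-Y)=qYZ-|Y|^q+S.
\]
So the square bracket equals $-1$ by \eqref{ric}, which proves the first identity. For the second, \eqref{ric} reads $\cD(\phi^qZ)=|\phi'|^q-\phi^q-S\phi^q$. Integrate it, noting that $\phi^qZ=\phi\,\Phi_q(\phi')$ near $\partial\Omega$.
\end{proof}

Our aim is to make $\int S\phi^q$ negative. Let $p\notin I(q)$. This means that $F(-s,1)<0$ for some $s\ge0$. For $(U_0,Y_0,\tau_0):=(-s\delta,\delta,\delta^{1-p})$, the quantities in \eqref{ZS} are
\begin{equation}\label{base}
Z_0=-1-s^{p-1}-(s\delta)^{q-1}<0,\qquad S_0=\delta^qD_q(1,-s)+\delta F(-s,1).
\end{equation}
Since $q>1$, we can fix $\delta>0$ so that $S_0<0$. Observe that $\tau_0\Phi_p(Y_0)=1$.

Where $U=Y$, we have $S=0$ and $Z=\Phi_q(Y)$, and \eqref{ric} becomes
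\begin{equation}\label{arc}
-\Delta_q\phi=\phi^{q-1}.
\end{equation}
Let $\varrho$ be the radius of the ball whose first $\Delta_q$-eigenvalue is $1$. By \eqref{picone}, equation \eqref{arc} has no positive solution on a ball of larger radius. Consider a radial solution with $\phi(r_1)>0$. Continue it forward if $\phi'(r_1)<0$, and backward if $\phi'(r_1)>0$ and $r_1>2\varrho$. In both cases $r^{N-1}|\phi'|^{q-1}$ increases in the direction of continuation while $\phi>0$. Thus $\phi$ vanishes at a finite positive radius, and $\phi'\ne0$ up to and including that radius. We call such a piece an \emph{outer arc}.

\begin{thm}\label{annulus}
Let $p>q$ and $p\notin I(q)$. There exist an annulus $\Omega\subseteq\R^N$ and a radial weight $a\in C^{0,1}(\overline\Omega)$, with $\min a>0$, such that $\bps(\lambda_p)>\sm$.
\end{thm}

\begin{proof}
Let $\alpha\in(0,1)$. We prescribe $\tau$ and take as unknowns $Z$ and $j:=\tau\Phi_p(Y)$. The functions $Y$ and $U$ are recovered from
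\[
\tau\Phi_p(Y)=j,\qquad\tau\Phi_p(U)+\Phi_q(U)=Z+j.
\]
We then obtain $\phi$ and $w$ by integrating $Y$ and $U$, with $\phi(r_0)=w(r_0)=1$, and we put $a:=\tau w^{q-p}$. The equation $-\Delta_p^a\phi=\alpha a\phi^{p-1}$ is equivalent to
\begin{equation}\label{j}
\cD j=-\alpha\tau+j\big((p-q)U-(p-1)Y\big).
\end{equation}
We solve \eqref{ric}, \eqref{j} by Peano's theorem, starting from $(Z,j)(r_0)=(Z_0,1)$. Here $r_0$ is fixed so large that $r_-:=r_0-2|Z_0|$ satisfies $r_->2\varrho$ and $2r_-^{N-1}>r_0^{N-1}$. Since $\tau|Y|^{p-1}=|j|$ and $\tau|U|^{p-1}\le|Z+j|$, we have
\begin{equation}\label{taubound}
|U|+|Y|+|S|\le C\tau^{-1/(p-1)}
\end{equation}
as long as $(Z,j)$ is bounded and $\tau$ is bounded away from zero. We choose $\tau$ as follows.

(a) On $I:=[r_0,r_0+\ell]$ take $\tau=\tau_0$. For $\ell$ small, independently of $\alpha$, we have $S\le S_0/2$, $2Z_0\le Z\le Z_0/2$, and $0<j\le2$ on $I$.

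(b) Put $r_+:=r_0+\ell+3$. On $[r_-,r_+]\setminus I$ take $\tau=1/\alpha$. By \eqref{taubound}, as $\alpha\to0$ the system becomes $\cD Z=-1+o(1)$, $\cD j=-1+o(1)$, and $S=o(1)$. By the choice of $r_\pm$, for small $\alpha$ both $Z$ and $j$ are positive at $r_-$ and negative at $r_+$. These values are bounded and bounded away from zero.

(c) Outside $[r_-,r_+]$ take $\tau=j/\Phi_p(\Phi_q^{-1}(Z))$. Then $U=Y$, and $\phi$ continues as two outer arcs. Their zeros are the radii of $\Omega$. On these arcs, $J:=r^{N-1}a\Phi_p(\phi')$ solves the linear equation $J'=-\alpha J\phi^{p-1}/\Phi_p(\phi')$. Hence $J$ does not vanish, and $a$ is positive and of class $C^1$ up to $\partial\Omega$.

To make $\tau$ Lipschitz, we modify it on the four intervals of length $\alpha$ at the ends of the two components of $[r_-,r_+]\setminus I$. There we use a convex combination of the two adjacent prescriptions, with coefficients affine in $r$. On these intervals $C^{-1}\le\tau\le C/\alpha$. By \eqref{taubound}, $S$ and the right-hand sides of the system remain bounded, so the modification has an effect $o(1)$ as $\alpha\to0$.

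The shell $I$ contributes to $\int S\phi^q$ a negative amount which stays away from zero. The rest of $[r_-,r_+]$ contributes $o(1)$, and the outer arcs contribute nothing. Fix $\alpha$ so small that $\int S\phi^q<0$. Since $\phi$ is positive, $\alpha=\lambda_p$ and $\phi$ is a multiple of $\phi_p$. By Lemma \ref{radial}, $(\lambda_p,1)\in\Sigma$ and $\sm<1$.
\end{proof}

For $a\equiv1$ we shall first build an example with a potential, and then produce the potential by removing small holes. The following lemma is a variant of known homogenization results \cite{CM,DMD,DMM}; we include a proof. Functions are extended by zero to the holes.

\begin{lemma}\label{strange}
Let $p\le N$, let $B$ be a ball, and let $\mu\in C(B)$ satisfy $0<\mu\le C\operatorname{dist}(\cdot,\partial B)^{-p}$. Put $\mathcal E(v):=\int_B(|\nabla v|^p+\mu|v|^p)$. There are domains $\Omega_n$, each obtained from $B$ by removing finitely many disjoint closed balls, with the following properties.
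\begin{itemize}
\item[(i)] If $v_n\in W_0^{1,p}(\Omega_n)$ and $v_n\rightharpoonup v$ in $W_0^{1,p}(B)$, then $\liminf\|\nabla v_n\|_p^p\ge\mathcal E(v)$. If moreover $\|\nabla v_n\|_p^p\to\mathcal E(v)$, then $v_n\to v$ in $W_0^{1,q}(B)$.
\item[(ii)] Every $v\in W_0^{1,p}(B)$ is the weak limit of a sequence $v_n\in W_0^{1,p}(\Omega_n)$ such that $\|\nabla v_n\|_p^p\to\mathcal E(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_n\to0$, $\delta_n<1/2$, and let $\eps_n\to0$ be chosen below. Consider the cubes $Q\Subset B$ of a grid of side $\eps_n$. Let $x_Q$ be the center of $Q$ and $B_Q:=B_{\delta_n\eps_n}(x_Q)$. Since $p\le N$, there is a closed ball $K_Q\subseteq B_Q$, centered at $x_Q$, whose $p$-capacity in $B_Q$ equals $\mu(x_Q)\eps_n^N$. Set $\Omega_n:=B\setminus\bigcup K_Q$ and $E_n:=\bigcup B_Q$, so that $|E_n|\to0$.

(i) Let $m_Q$ be the mean of $v_n$ on $\partial B_Q$. Averaging over spheres does not increase the $p$-energy, so
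\[
\int_{B_Q}|\nabla v_n|^p\ge\mu(x_Q)\eps_n^N|m_Q|^p.
\]
By the trace and Poincar\'e inequalities, $\int_Q|v_n-m_Q|^p\le C(\delta_n)\eps_n^p\int_Q|\nabla v_n|^p$. Choose $\eps_n$ so that $C(\delta_n)\eps_n^p\to0$. Then $\sum m_Q\mathbf 1_Q\to v$ in $L^p_\loc(B)$, whence $\liminf\int_{E_n}|\nabla v_n|^p\ge\int_B\mu|v|^p$. Moreover, $\mathbf 1_{B\setminus E_n}\nabla v_n\rightharpoonup\nabla v$ in $L^p$. This proves the lower bound. If $\|\nabla v_n\|_p^p\to\mathcal E(v)$, the last convergence is strong, while $\mathbf 1_{E_n}\nabla v_n\to0$ in $L^q$ by H\"older's inequality.

(ii) For $v\in C_c^\infty(B)$ take $v_n:=(1-\omega_n)v$, where $\omega_n$ is the capacitary potential of $K_Q$ in each $B_Q$ and is zero elsewhere. Then $\int|v|^p|\nabla\omega_n|^p\to\int\mu|v|^p$ by convergence of Riemann sums, and the assertion follows. The general case is obtained by a diagonal argument, since $\mathcal E$ is continuous on $W_0^{1,p}(B)$ by Hardy's inequality.
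\end{proof}

\begin{thm}\label{holes}
Let $1<q<p\le N$, $p\notin I(q)$, and $a\equiv1$. There exists a bounded domain $\Omega\subseteq\R^N$ of class $C^\infty$ such that $\bps(\lambda_p)>\sm$.
\end{thm}

\begin{proof}
\underline{Step 1}: an example with a potential.

Let $\psi$ be the first eigenfunction of $\Delta_q$ on $B_\varrho$. The function $\Phi_q(\psi'/\psi)$ goes from $0$ to $-\infty$, so it equals $Z_0$ at some $r_0\in(0,\varrho)$. On $[0,r_0]$ let $\phi=\psi$, and let $w$ be the multiple of $\psi$ with $w(r_0)^{p-q}=\tau_0$.

Let $I:=[r_0,r_0+\ell]$, and let $0\le\chi\le1$ be smooth with compact support in the interior of $I$. On $I$ we solve \eqref{ric} together with $\tau'=(p-q)U\tau$, starting from $(Z,\tau)(r_0)=(Z_0,\tau_0)$. Here $Y$ is defined by
\[
\Phi_p(Y)=\chi\,\Phi_p(Y_0)+(1-\chi)\,\Phi_p(\Phi_q^{-1}(Z)),
\]
and $U$ by \eqref{ZS}. The right-hand sides are continuous, and bounded near $(Z_0,\tau_0)$ uniformly in $\chi$. So, for $\ell$ small and independent of $\chi$, there is a solution with $Z<0$, with $Y$ and $S$ uniformly bounded, and with $S\le S_0/2$ where $\chi=1$. Extend $\phi$ and $w$ to $I$ by integrating $Y$ and $U$; then $\tau=w^{p-q}$. We take $\chi=1$ outside a subset of $I$ so small that $\int_IS\phi^qr^{N-1}dr<0$.

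Near the ends of $I$ we have $U=Y$. Continue $\phi$ as an outer arc up to its zero $R$, keeping $w/\phi$ constant. Outside $I$, with $V:=|\phi'|^{q-1}$ and $\gamma:=\frac{p-1}{q-1}>1$, equation \eqref{arc} gives
\[
-\Delta_p\phi=\gamma V^{\gamma-1}\phi^{q-1}-(\gamma-1)(N-1)V^\gamma/r.
\]
Since $V=O(r)$ at the origin and $\Phi_p(Y)\in C^1(I)$, the function $-\Delta_p\phi$ is continuous on $\overline B_R$. It is negative near $\partial B_R$. By Lemma \ref{radial}, with $m:=-\Delta_p\phi/\phi^{p-1}$,
\[
-\Delta_pw-\Delta_qw=mw^{p-1}+w^{q-1}\quad\text{in }B_R,
\]
and we can fix $\beta<1$ with $\int_{B_R}|\nabla\phi|^q<\beta\int_{B_R}\phi^q$.

\underline{Step 2}: a strict supersolution.

For $R'<R$ close to $R$, let $B:=B_{R'}$, $\tilde\phi:=\phi-\phi(R')$, and $\tilde m:=-\Delta_p\tilde\phi/\tilde\phi^{p-1}$. Then $\tilde\phi>0$ in $B$. Where $\Delta_p\phi\ge0$ we have $\tilde m\le m$. The remaining set is compactly contained in $B_R$, and there $\tilde m\to m$ uniformly as $R'\to R$. So we can fix $R'$ such that
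\begin{equation}\label{choice}
\int_B|\nabla\tilde\phi|^q<\beta\int_B\tilde\phi^q,\qquad(\tilde m-m)w^{p-q}\le\frac{1-\beta}2\quad\text{in }B.
\end{equation}
Choose $\Lambda>\max\{0,\sup_B\tilde m\}$ and put $\mu:=\Lambda-\tilde m$, which is admissible in Lemma \ref{strange}. We have $-\Delta_p\tilde\phi+\mu\tilde\phi^{p-1}=\Lambda\tilde\phi^{p-1}$. As in \eqref{ground}, it follows that $\mathcal E(v)\ge\Lambda\|v\|_p^p$ on $W_0^{1,p}(B)$, and that equality holds for $v\ge0$ exactly at the multiples of $\tilde\phi$. Since $w$ is continuous and positive on $\overline B$, there is $k>0$ such that, in $B$,
\begin{equation}\label{slack}
-\Delta_pw-\Delta_qw+\mu w^{p-1}\ge\Lambda w^{p-1}+\frac{1+\beta}2w^{q-1}\ge\Lambda(w+2k)^{p-1}+\beta(w+2k)^{q-1}.
\end{equation}

\underline{Step 3}: the perforated domains.

Let $\Omega_n$ be given by Lemma \ref{strange}. Let $(\Lambda_n,\phi_n)$ be the first eigenpair of $\Delta_p$ on $\Omega_n$, with $\|\phi_n\|_p=\|\tilde\phi\|_p$. By part (ii) of the lemma, $\limsup\Lambda_n\le\Lambda$. By part (i), $\Lambda_n\to\Lambda$ and $\phi_n\to\tilde\phi$ in $W_0^{1,q}(B)$. In view of \eqref{choice}, the number $\sm$ of $\Omega_n$ is smaller than $\beta$ for large $n$. It remains to find a positive solution on $\Omega_n$ with parameters $(\Lambda_n,\beta)$.

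Let $T(x,s):=\min\{s_+,w(x)+2k\}$, and let $u_n\ge0$ minimize over $W_0^{1,p}(\Omega_n)$ the functional
\[
J_n(v):=\frac1p\|\nabla v\|_p^p+\frac1q\|\nabla v\|_q^q-\int_B\int_0^v\big(\Lambda_nT^{p-1}+\beta T^{q-1}\big)\,ds.
\]
Let $J$ be the functional on $W_0^{1,p}(B)$ obtained by replacing $\|\nabla v\|_p^p$ with $\mathcal E(v)$ and $\Lambda_n$ with $\Lambda$. The sequence $\{u_n\}$ is bounded in $W_0^{1,p}(B)$, and by Lemma \ref{strange} it converges weakly to a minimizer $u\ge0$ of $J$. By \eqref{choice}, $J(\eps\tilde\phi)<0$ for small $\eps$. Hence $u\ne0$, and $u_n\ne0$ for large $n$. Moreover,
\[
-\Delta_pu-\Delta_qu+\mu u^{p-1}\le\Lambda(w+2k)^{p-1}+\beta(w+2k)^{q-1}.
\]
Subtracting \eqref{slack} and testing with $(u-w)_+$ gives $u\le w$.

For $h\ge k$ put $f_h:=(u_n-w-h)_+\in W_0^{1,p}(\Omega_n)$ and $A_h:=\{f_h>0\}$. Since $u_n\to u\le w$ in $L^p(B)$, we have $|A_k|\to0$ as $n\to\infty$. Both $\nabla w$ and the right-hand side of the equation of $u_n$ are bounded, so testing with $f_h$ gives
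\[
\int|\nabla f_h|^p\le C|A_h|+C\int f_h,
\]
with $C$ independent of $n$ and $h$. By the inequalities of Poincar\'e and Young in $B$, $\int|\nabla f_h|^p\le C|A_h|$. By Sobolev's inequality,
\[
(h'-h)|A_{h'}|\le\int f_h\le C|A_h|^{1+1/N}\quad\text{for }h'>h\ge k.
\]
Stampacchia's iteration lemma yields $u_n\le w+k+C|A_k|^{1/N}$, which is at most $w+2k$ for large $n$. The truncation is therefore inactive, and $u_n$ solves the problem on $\Omega_n$ with parameters $(\Lambda_n,\beta)$. It is positive by Proposition \ref{reg}.
\end{proof}

\begin{rmk}\label{final}
Theorem \ref{holes} applies, for instance, to $q=2$, $p=3$, $N\ge3$, because $F(-s,1)=s^3+2s^2-s$ is negative for small $s>0$. It applies in every dimension $N\ge2$ to $q=1.05$, $p=1.3$, for which $F(-60,1)<0$, as observed in \cite{BTP}. In both cases $p<2q$, so the question of \cite{BT3} has a negative answer.

Some points are not settled here. For $p\notin I(q)$, we have no criterion telling which alternative in Theorem \ref{spectrum}(iv) occurs for a given domain and weight, and we do not know whether the second one can occur with $\bps(\lambda_p)=\sm$. For $p>N$, our counterexample requires a weight: points then have positive $p$-capacity, and Lemma \ref{strange} is not available.
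\end{rmk}

\end{document}
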